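\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\loc{\mathrm{loc}}
\def\sech{\operatorname{sech}}
\def\Cl{\mathcal{C}}
\allowdisplaybreaks

\title[Stable nonexistence with conical singularities]{Stability of nonexistence for prescribed positive curvature with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For conformal metrics with conical singularities and positive curvature on a closed surface, we find a necessary and sufficient condition for nonexistence to persist when the cone angles are perturbed and the curvature is perturbed in $C^s$, for each $0\le s\le\infty$. For $s<1$ we also find the optimal range of angles in which nonexistence always persists. The proofs rest on a bubble tree analysis with a sharp H\"older threshold and on gluing constructions.
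\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\Sigma,g_0)$ be a closed connected oriented Riemannian surface, and fix a set $P=\{p_1,\dots,p_m\}$ of $m\ge1$ distinct points. To the divisor $\sum\beta_ip_i$ with $\beta\in(-1,\infty)^m$ we attach the numbers
\[
\alpha_i=1+\beta_i,\qquad \chi(\Sigma,\beta)=\chi(\Sigma)+\sum_{i=1}^m\beta_i,\qquad \rho(\beta)=\tfrac12\chi(\Sigma,\beta).
\]
A metric $e^{2u}g_0$ of finite area has curvature $K$, and a cone of angle $2\pi\alpha_i$ at each $p_i$, when
\begin{equation}\label{eq}
-\Delta_{g_0}u=Ke^{2u}-K_{g_0}-2\pi\sum_{i=1}^m\beta_i\delta_{p_i}.
\end{equation}
We call the pair $(K,\beta)$ \emph{solvable} if \eqref{eq} has a distributional solution $u\in\bigcap_{p<2}W^{1,p}$ with $e^{2u}\in L^1$. All curvature functions in this paper are positive. Since $\int Ke^{2u}=4\pi\rho(\beta)$, the case of interest is $\rho(\beta)>0$.

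Troyanov \cite{Tro} proved solvability for $0<\rho(\beta)<\min_i\{1,\alpha_i\}$. Larger values of $\rho$ were treated by min-max methods in \cite{BDM} and by degree theory in \cite{ChenLin}. On the other hand, Mondello--Panov \cite{MP} and Dey \cite{Dey} found many $\beta$ for which $(1,\beta)$ is not solvable on $\mathbb S^2$. We ask when such nonexistence survives a perturbation of the data.

Let $C^s$, $0\le s\le\infty$, be the closure of $C^\infty(\Sigma)$ in the usual $C^s$ topology, which is given by the H\"older norm if $s$ is not an integer. For integer $s$ this is the usual space. We say that \emph{nonexistence is $C^s$-stable at $(K,\beta)$} if some neighbourhood of $(K,\beta)$ in $C^s\times(-1,\infty)^m$ contains no solvable pair.

\begin{defi}
(1) The vector $\beta$ is \emph{resonant} if there are $n\in\N_0=\{0,1,\dots\}$ and $J\subset\{1,\dots,m\}$ with
\begin{equation}\label{res}
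\rho(\beta)=n+\sum_{j\in J}\alpha_j .
\end{equation}
(2) Let $0\le s<1$. An \emph{$s$-reduction} of $\beta$ is a vector $\beta-2\ell$, $\ell\in\N_0^m$, such that
\[
\alpha_i-2\ell_i>0\quad\text{and}\quad \alpha_i-2\ell_i\ge\frac{s}{1-s}\qquad\text{whenever }\ell_i>0 .
\]
In particular, $\beta$ is an $s$-reduction of itself.
\end{defi}

Our starting point is the work of J. Chen, Y. Li and Y. Wu \cite[Theorems 1.1 and 1.2]{CLW}. They consider an unsolvable pair $(K,\beta)$ on $\mathbb S^2$, where $\beta$ is nonresonant and has nonzero entries. They prove that nonexistence is $C^1$-stable if $K\in C^1$. They also prove that it is $C^0$-stable if $0<\chi(\mathbb S^2,\beta)<2$ or if all $\beta_i\le1$. We replace these sufficient conditions by exact ones, on every surface and in every $C^s$.

\begin{theorem}\label{thmA}
Let $0\le s<1$, let $K\in C^s$ be positive, and let $\rho(\beta)>0$. Nonexistence is $C^s$-stable at $(K,\beta)$ if and only if, for every $s$-reduction $\beta'$ of $\beta$, the vector $\beta'$ is not resonant and the pair $(K,\beta')$ is not solvable.
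\end{theorem}

For $s\ge1$ the reductions disappear. Suppose that \eqref{res} holds and that $x_1,\dots,x_n\in\Sigma\setminus P$ are distinct. Up to scale, there is a unique flat conformal metric with the divisor
\[
\sum_{i\notin J}\beta_ip_i-\sum_{j\in J}(2+\beta_j)p_j-2\sum_{a=1}^nx_a .
\]
In a complex coordinate centred at $x_a$ it reads $e^{2\psi_a}|z|^{-4}|dz|^2$, with $\psi_a$ harmonic. We call $(J,x_1,\dots,x_n)$ a \emph{balanced configuration} for $(K,\beta)$ if $\nabla(Ke^{2\psi_a})=0$ at $x_a$ for every $a$. This condition does not depend on the coordinates, and it is empty if $n=0$.

\begin{theorem}\label{thmB}
Let $1\le s\le\infty$, let $K\in C^s$ be positive, and let $\rho(\beta)>0$. Nonexistence is $C^s$-stable at $(K,\beta)$ if and only if $(K,\beta)$ is not solvable and has no balanced configuration.

If $m>\chi(\Sigma)$, this holds if and only if $(K,\beta)$ is not solvable and $\beta$ is not resonant.
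\end{theorem}

One may also ask for which $\beta$ nonexistence is stable at every unsolvable $K$.

\begin{theorem}\label{thmC}
Let $0\le s<1$ and $\rho(\beta)>0$. Suppose that $(K,\beta)$ is unsolvable for at least one positive $K\in C^s$. Then nonexistence is $C^s$-stable at $(K,\beta)$ for all such $K$ if and only if $\beta$ is not resonant and one of the following holds:
\begin{enumerate}
\item[($\mathcal O_1$)] $\chi(\Sigma,\beta)<2$;
\item[($\mathcal O_2^s$)] all $\beta_i\le1$ (if $s=0$), or all $\beta_i<\frac1{1-s}$ (if $s>0$).
\end{enumerate}
\end{theorem}

Thus the restrictions on the size of $\beta$ in the $C^0$ theorem of \cite{CLW} are necessary whenever that theorem is not vacuous, and they relax at an exact rate as the regularity increases. Instability occurs even for $K\equiv1$. In the example at the end of \cite{CLW} with $k\ge1$, we show that nonexistence is $C^s$-stable exactly for $s>1-\frac{10}{20k+1}$. Our theorems take the solvability of individual pairs as given and do not decide it.

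The sufficiency of the condition in Theorem \ref{thmA} comes from the following convergence theorem.

\begin{theorem}\label{thmD}
Let $0\le s<1$, and let $u_k$ solve \eqref{eq} with data $(K_k,\beta^k)$. Suppose that $K_k$ is bounded in $C^s$, that $K_k\to K>0$ uniformly, and that $\beta^k\to\beta\in(-1,\infty)^m$ with $\rho(\beta)>0$. Then there is an $s$-reduction $\beta'$ of $\beta$ such that, along a subsequence, one of the following holds:
\begin{itemize}
\item[(a)] $u_k$ converges in $C^1_\loc(\Sigma\setminus P)$ to a solution with data $(K,\beta')$;
\item[(b)] $u_k\to-\infty$ locally uniformly outside a finite set, and $\beta'$ is resonant.
\end{itemize}
\end{theorem}

For $s=0$ on $\mathbb S^2$, the underlying bubble tree is that of \cite[Theorem 1.3]{CLW}. We derive it again from \cite{BM,LS}, in a form that yields the threshold $s/(1-s)$; this step uses a weak $\sup+\inf$ estimate in the spirit of \cite{Sha}. For $C^1$ curvatures the mass quantization is known \cite{BT,BMo}, and so is the balancing condition at smooth points \cite{MW}. The last assertion of Theorem \ref{thmB} is a short consequence of this quantization and of \cite{ChenLin}.

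Several ideas behind our constructions come from earlier work. X. Chen \cite{XChen} produced multiple bubbles by varying the curvature. Blow-up without collapse was found for colliding cone points in \cite{LLTY}. Bubbling solutions for a fixed smooth weight were constructed in \cite{BP,Esp,EF,ChenLin}, and the Fourier analysis in Lemma \ref{local} is standard, cf.\ \cite{DEM}. For the density of curvature functions on the smooth sphere see \cite{Li}. For curvature pinching on conic spheres see \cite{FL}, and for sharp Harnack inequalities at a cone point with Lipschitz curvature see \cite{BC}.

\section{Preliminary}

A conformal change of $g_0$ only adds a smooth function to $u$. Given a finite set $Q\supset P$, we therefore choose complex coordinates $z$ centred at the points $q\in Q$, with disjoint domains $\{|z|<3\}$, and we assume that $g_0=|dz|^2$ there. We write $D_q=\{|z|<1\}$. We denote by $\eta$ a smooth cutoff function that equals $1$ for $|z|\le\frac12$ and is supported in $|z|<\frac34$. We put $\beta_q=\beta_i$ if $q=p_i$, $\beta_q=0$ if $q\notin P$, and $\alpha_q=1+\beta_q$. The vectors $e_i$ form the standard basis of $\R^m$.

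If $u$ solves \eqref{eq}, then $v=u-\sum\beta_i\eta\log|z|$ has $\Delta v\in L^1$. By \cite[Theorem 1]{BM}, $e^{|v|}\in L^p$ for all $p<\infty$. Hence $v\in W^{2,p}$ for some $p>1$, and $v$ is continuous.

\begin{theorem}[\cite{BM,LS}]\label{BMLS}
Let $-\Delta w_k=V_ke^{2w_k}$ in a planar domain, where the $V_k$ are continuous, $V_k\to V>0$ locally uniformly, and $\int V_ke^{2w_k}\le C$. Along a subsequence, one of the following holds:
\begin{enumerate}
\item $w_k$ is locally bounded;
\item there is a finite, possibly empty, set $S$ such that $w_k\to-\infty$ locally uniformly off $S$, and $V_ke^{2w_k}\rightharpoonup4\pi\sum_{x\in S}n_x\delta_x$ with positive integers $n_x$.
\end{enumerate}
\end{theorem}

By a covering argument, the same alternative holds for conformal metrics on any connected surface. We also recall from \cite{CL} that a solution of $-\Delta w=ce^{2w}$ on $\R^2$, with $c>0$ and finite area, has $\int ce^{2w}=4\pi$.

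\begin{theorem}[{\cite[Theorem 1.1]{ChenLin}}]\label{degree}
Let $K$ be smooth and positive, and let $\beta$ be nonresonant with $\rho(\beta)>0$. Let $d(\beta)$ be the sum of the coefficients of the powers $x^\lambda$, $\lambda<\rho(\beta)$, in
\[
(1-x)^{\chi(\Sigma)-m}\prod_{i=1}^m(1-x^{\alpha_i}).
\]
Then $d(\beta)$ is the Leray--Schauder degree of the mean field form of \eqref{eq}. In particular, $(K,\beta)$ is solvable if $d(\beta)\ne0$.
\end{theorem}

Given numbers $\sigma_q\ge0$, $q\in Q$, with $\sum\sigma_q=\rho(\beta)$, let $\gamma$ be the solution with mean zero of
\begin{equation}\label{flat}
-\Delta\gamma=\sum_{q\in Q}(4\pi\sigma_q-2\pi\beta_q)\delta_q-K_{g_0}.
\end{equation}
On $D_q$ we have $\gamma=(\beta_q-2\sigma_q)\log|z|+\psi_q$, with $\psi_q$ harmonic. The flat metric in the introduction is $e^{2\gamma}g_0$, where $\sigma_q=\alpha_q$ at the points $x_a$ and $p_j$, $j\in J$, and $\sigma_q=0$ otherwise.

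The \emph{error} of a function $U$ for the data $(K,\beta)$ is
\[
E=-\Delta U+K_{g_0}+2\pi\sum\beta_i\delta_{p_i}-Ke^{2U}.
\]
Our constructions absorb it into the curvature by the following observation.

\begin{lem}\label{absorb}
Suppose that $E\in L^p$ for some $p>1$ and that $\int E=0$. Let $\xi$ be the solution with mean zero of $\Delta\xi=E$. Then $U+\xi$ solves \eqref{eq} with data $(Ke^{-2\xi},\beta)$.
\end{lem}

\begin{lem}\label{perturb}
Let $(K,\beta)$ be solvable, let $K_k\to K$ in $C^0$, and let $\beta^k\to\beta$. Then there are $\varphi_k\to0$ in $C^\infty$ such that $(K_ke^{\varphi_k},\beta^k)$ is solvable for large $k$.
\end{lem}

\begin{proof}
Write $u=v+\sum\beta_i\eta\log|z|$. The equation with curvature $Ke^\varphi$ becomes
\[
-\Delta v+f_\beta-He^{\varphi+2v}=0 .
\]
Here $f_\beta$ is smooth and affine in $\beta$. For $p>1$ close to $1$, the weight $H\in L^p$ depends continuously on $(K,\beta)$. At the given solution, $-\Delta-2He^{2v}:W^{2,p}\to L^p$ is Fredholm. Since $H>0$ a.e., the space $He^{2v}C^\infty$ is dense in $L^p$. So there is a finite-dimensional space $F\subset C^\infty$ such that the derivative in $(v,\varphi)\in W^{2,p}\times F$ is onto. The implicit function theorem, with parameters $(H,\beta)$, gives the result.
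\end{proof}

\section{Positive curvatures with divisors and their limits}

\subsection{Estimates near a marked point}\label{sec:est}

Let $u_k$ solve \eqref{eq} with data $(K_k,\beta^k)$, where $\beta^k\to\beta$. In this subsection we only assume that $K_k\to K$ locally uniformly outside a finite set $Q\supset P$, and that $K_k$ and $K$ are positive and continuous on $\Sigma$. We pass to subsequences without comment.

Let $\mu_k=K_ke^{2u_k}dV_{g_0}$, and let $c_k$ be the mean of $u_k$. The measures $\mu_k$ have bounded mass, so $u_k-c_k$ is bounded in $W^{1,p}$ for $p<2$. We may assume that $\mu_k\rightharpoonup\mu$, and we put $\sigma_q=\mu(\{q\})/4\pi$. Apply Theorem \ref{BMLS} on $\Sigma\setminus Q$ and add the concentration points to $Q$. At the added points $\sigma_q$ is an integer. One of the following holds.
\begin{itemize}
\item[(N)] \emph{Non-collapsing case.} $u_k\to u$ in $C^1_\loc(\Sigma\setminus Q)$. The limit has finite area and solves \eqref{eq} with the orders $\beta_q-2\sigma_q$ at the points $q\in Q$.
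\item[(C)] \emph{Collapsing case.} $u_k\to-\infty$ locally uniformly off $Q$. Then $\sum\sigma_q=\rho(\beta)$, and $u_k-c_k\to\gamma$ in $C^1_\loc(\Sigma\setminus Q)$ with $\gamma$ as in \eqref{flat}.
\end{itemize}

Fix $q\in Q$ and write $z=e^{t+i\theta}$. Put $w_k=u_k+t$ and $f_k=K_ke^{2w_k}$. Then $-\Delta w_k=f_k$ on the cylinder $(-\infty,1]\times S^1$. The mean $\bar w_k(t)$ over $\theta$ is concave, and its slope
\[
a_k(t)=\bar w_k'(t)=\alpha^k_q-\frac1{2\pi}\mu_k(\{|z|<e^t\})
\]
is uniformly bounded. In case (N), the limit $\bar w$ is concave with slope $\alpha_q-2\sigma_q$ at $-\infty$, and $e^{2\bar w}$ is integrable by Jensen's inequality. Hence
\begin{equation}\label{pos}
\alpha_q-2\sigma_q>0\qquad\text{in case (N)}.
\end{equation}
Put $Z(t,R)=[t-R,t+R]\times S^1$ and
\[
\Pi_k(t)=\frac1{2\pi}\int_{S^1}\big((\partial_tw_k)^2-(\partial_\theta w_k)^2+f_k\big)\,d\theta .
\]

\begin{lem}\label{green}
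Let $t\le0$. With constants independent of $k$ and $t$, the following hold on the circle $\{t\}\times S^1$.
\begin{enumerate}
\item $w_k\ge\bar w_k-C$. Also, $\bar w_k(0)=c_k+O(1)$.
\item If $f_k\le\lambda^{-2}$ on $Z(t,1)$, with $0<\lambda\le1$, then $|\nabla w_k|\le C/\lambda$.
\item If $f_k\le A\le1$ on $Z(t,R)$, with $1\le R\le1-t$, then $|w_k-\bar w_k|\le C$ and $|\Pi_k(t)-a_k(t)^2|\le C(A+e^{-R})$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\[
u_k=c_k+\beta_q^k\log|z|-\frac1{2\pi}\int_{|\zeta|<e}\log|z-\zeta|\,d\mu_k(\zeta)+H_k ,
\]
where $H_k$ is harmonic and bounded in $L^1$ on $|z|<e$. So $H_k$ is bounded in $C^1(\overline{D_q})$. Taking means gives $\bar w_k(0)=c_k+O(1)$ and
\[
w_k-\bar w_k=\frac1{2\pi}\int_{t'<1}\Lambda(t-t',\theta-\theta')f_k(t',\theta')\,dt'd\theta'+H_k-H_k(0),
\]
where $\Lambda(t,\theta)=-\log|1-e^{-|t|+i\theta}|$. The kernel satisfies $\Lambda\ge-\log2$, which gives (1). It has a logarithmic pole, and $|\nabla\Lambda|\le Ce^{-|t|}(1+1/d)$, where $d$ is the distance to the pole. The gradient of $H_k$ on the cylinder is $O(e^t)$. Splitting the integral at $d=\lambda$ gives (2). Splitting it at $|t-t'|=R$ gives $|w_k-\bar w_k|\le C$ and $|\nabla(w_k-\bar w_k)|\le C(A+e^{-R})$, hence (3).
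\end{proof}

Multiplying the equation by $\partial_tw_k$ gives a Pohozaev identity. For every $C^1$ function $\hat K$,
\begin{equation}\label{poh}
\begin{split}
2\pi\big[\Pi_k\big]_{t_1}^{t_2}={}&\Big[\int_{S^1}(K_k-\hat K)e^{2w_k}d\theta\Big]_{t_1}^{t_2}\\
&+\int_{t_1}^{t_2}\!\!\int_{S^1}\big(\partial_t\hat K-2(K_k-\hat K)\partial_tw_k\big)e^{2w_k}d\theta\,dt .
\end{split}
\end{equation}

\begin{lem}\label{mass}
If $K_k\in C^1(\Sigma)$, then
\begin{equation}\label{poh1}
\Pi_k(t)=(\alpha_q^k)^2+\frac1{2\pi}\int_{|z|<e^t}\partial_t\log K_k\,d\mu_k
\end{equation}
and
\begin{equation}\label{poh2}
8\pi\sigma_q(\sigma_q-\alpha_q)=\lim_{L\to\infty}\lim_{k\to\infty}\int_{|z|<e^{-L}}\partial_t\log K_k\,d\mu_k .
\end{equation}
\end{lem}

\begin{proof}
For fixed $k$ we have $f_k\to0$ as $t\to-\infty$, so $\Pi_k(t)\to(\alpha^k_q)^2$ by Lemma \ref{green}(3). Taking $\hat K=K_k$ in \eqref{poh} gives \eqref{poh1}. Next let $k\to\infty$ and then $L\to\infty$. The supremum of $f_k$ on $Z(-L,L/2)$ tends to $0$; in case (N) this follows from \eqref{pos}. Hence $\Pi_k(-L)\to(\alpha_q-2\sigma_q)^2$, which gives \eqref{poh2}.
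\end{proof}

\subsection{The structure of the bubble tree}

Assume now that $K_k\to K$ uniformly on $\Sigma$. A \emph{level} at $q$ is a sequence $t_k\to-\infty$ with $\max_\theta w_k(t_k,\theta)\ge-C$. Its slopes are
\[
a^\pm=\lim_{L\to\infty}\lim_{k\to\infty}a_k(t_k\pm L).
\]
Apply Theorem \ref{BMLS} to $w_k(\cdot+t_k,\cdot)$ on the whole cylinder. In case (2) of that theorem $S\neq\emptyset$, so $a^--a^+$ is a positive even integer. We call such a level \emph{spherical}. In case (1) we call it a \emph{football level}. Then the limit of $\bar w_k(\cdot+t_k)$ is concave, and twice this limit has an integrable exponential. So $a^->0>a^+$.

\begin{pro}\label{tree}
There is a finite, possibly empty, ordered family of levels with diverging mutual distances, with the following properties.
\begin{enumerate}
\item The slope $a^-$ of the first level is $\alpha_q$. The slope $a^+$ of each level equals the slope $a^-$ of the next. The slope $a^+$ of the last level is $\alpha_q-2\sigma_q$. If the family is empty, then $\sigma_q=0$.
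\item At most one level is a football level, and there $a^+=-a^-$.
\end{enumerate}
\end{pro}

\begin{proof}
Since $a_k$ is monotone and bounded, a family of levels with diverging distances contains at most one football level and a bounded number of spherical ones. So we can choose a subsequence and a family $\{t^j_k\}$ that cannot be enlarged along any further subsequence. Then
\begin{equation}\label{quiet}
\lim_{L\to\infty}\limsup_{k\to\infty}\ \sup\{f_k(t,\theta):t\le-L,\ |t-t_k^j|\ge L\text{ for all }j\}=0 .
\end{equation}

Consider a component of the set of $t$ in \eqref{quiet}. On its $1$-neighbourhood $f_k\le A$, with $A$ small. By Lemma \ref{green}(3), $0\le-a_k'\le Ce^{2\bar w_k}\le CA$ on the component. On an interval where $a_k$ has constant sign, $e^{2\bar w_k}$ is monotone and $|(a_k^2)'|\le C|(e^{2\bar w_k})'|$. So $a_k$ varies there by at most $C\sqrt A$. The component consists of at most two such intervals. This proves (1).

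By \eqref{quiet} and Lemma \ref{green}(3), every level of the family satisfies
\begin{equation}\label{ends}
\lim_{L\to\infty}\limsup_{k\to\infty}\big|\Pi_k(t_k\pm L)-(a^\pm)^2\big|=0 .
\end{equation}
At a football level, $w_k$ and $\nabla w_k$ are bounded on $Z(t_k,L)$. So \eqref{poh} with $\hat K=K(q)$ gives $(a^+)^2=(a^-)^2$.
\end{proof}

\begin{lem}\label{holder}
Let $K_k$ be bounded in $C^s$, $0<s<1$. Let $t_k$ be a spherical level of the family with $a:=a^+>0$. Suppose that there are $T_k\le0$ with $T_k-t_k\to\infty$ and $\bar w_k(T_k)\ge-C$. Then $a\ge s/(1-s)$.
\end{lem}

\begin{proof}
Since $a^->a^+>0$, by \eqref{ends} we can fix $L$ such that
\begin{equation}\label{gap}
\Pi_k(t_k-L)-\Pi_k(t_k+L)\ge c>0
\end{equation}
for large $k$, and such that the concentration points of the level lie in $|t-t_k|<L-1$. We have $a_k\le a+o(1)$ on $[t_k+L,0]$. Hence
\begin{equation}\label{low}
\bar w_k(t_k)\ge-C-(a+o(1))(T_k-t_k)\ge(a+o(1))t_k .
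\end{equation}

\noindent\textbf{Step 1:} We bound the size of the bubbles from below. Let $-\log\lambda_k$ be the maximum of $w_k$ on $Z(t_k,L+1)$, attained at $y_k$. Then $\lambda_k\to0$, and $y_k$ approaches a concentration point. By Lemma \ref{green}(2), $|\nabla w_k|\le C/\lambda_k$ on $Z(t_k,L)$. So $w_k(y_k+\lambda_k\,\cdot)+\log\lambda_k$ converges to an entire solution, which has mass $4\pi$.

Given $\varepsilon>0$, there is therefore $R$ such that the disc $B_{R\lambda_k}(y_k)$ has mass at least $4\pi(1-\varepsilon)$. The mean $M_k(r)$ of $w_k$ over $\partial B_r(y_k)$ then satisfies $rM_k'(r)\le-2(1-\varepsilon)$ for $R\lambda_k\le r\le1$. Also $M_k(R\lambda_k)\le-\log\lambda_k$. With Lemma \ref{green}(1) we obtain
\[
\bar w_k(t_k)-C\le M_k(1)\le(1-2\varepsilon)\log\lambda_k+C_\varepsilon .
\]
Since $\varepsilon$ is arbitrary, \eqref{low} gives $\log\lambda_k\ge(a+o(1))t_k$.

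\noindent\textbf{Step 2:} In the cylinder coordinates, the $C^s$ seminorm of $K_k$ on $Z(t_k,L+1)$ is $O(e^{st_k})$. Let $\hat K$ be the mollification of $K_k$ at scale $\lambda_k$. On $Z(t_k,L)$ we have
\[
|K_k-\hat K|\le Ce^{st_k}\lambda_k^s,\qquad|\nabla\hat K|\le Ce^{st_k}\lambda_k^{s-1}.
\]
The boundary terms on the right of \eqref{poh} tend to zero, and the area is bounded. So \eqref{gap} and Step 1 give
\[
c\le Ce^{st_k}\lambda_k^{s-1}\le C\exp\big((s-(1-s)a+o(1))t_k\big).
\]
As $t_k\to-\infty$, this forces $s\le(1-s)a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
We start Section \ref{sec:est} with $Q=P$ and apply Proposition \ref{tree} at each $p_i$.

In case (N), the final slope is positive by \eqref{pos}, so there is no football level. Hence $\ell_i:=\sigma_{p_i}$ is an integer and $\alpha_i-2\ell_i>0$. If $\ell_i>0$ and $s>0$, apply Lemma \ref{holder} to the last level with $T_k=0$. This shows that $\beta-2\ell$ is an $s$-reduction, and (a) holds.

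In case (C), let $J$ be the set of $j$ for which there is a football level at $p_j$. For $j\in J$, its slope $a^-$ has the form $\alpha_j-2\ell_j>0$ with $\ell_j\in\N_0$. If $\ell_j>0$ and $s>0$, apply Lemma \ref{holder} to the preceding level, with $T_k$ the football level. Put $\ell_i=0$ for $i\notin J$. Then $\beta'=\beta-2\ell$ is an $s$-reduction. By Proposition \ref{tree}, $\sigma_{p_j}\in\alpha_j-\ell_j+\N_0$ for $j\in J$, and all other $\sigma_q$ are integers. So for some $n\in\N_0$,
\[
\rho(\beta')=\sum_q\sigma_q-\sum_j\ell_j=n+\sum_{j\in J}(\alpha_j-2\ell_j).
\]
This is (b).
\end{proof}

\subsection{The limit when $K_k\to K$ in $C^1$}

\begin{pro}\label{C1}
Suppose that $(K_k,\beta^k)$ is solvable, that $K_k\to K>0$ in $C^1$, and that $\beta^k\to\beta$. Then $(K,\beta)$ is solvable or has a balanced configuration.
\end{pro}

\begin{proof}
Since $|\partial_t\log K_k|\le C|z|$, \eqref{poh2} gives $\sigma_q\in\{0,\alpha_q\}$. In case (N), \eqref{pos} forces all $\sigma_q$ to vanish, so $(K,\beta)$ is solvable.

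In case (C), \eqref{res} holds with $J=\{j:\sigma_{p_j}>0\}$, where $n$ is the number of concentration points $x_a\notin P$. On $D=D_{x_a}$, with outer normal $\nu$, we have
\[
\int_{\partial D}\Big(\partial_\nu u_k\nabla u_k-\tfrac12|\nabla u_k|^2\nu+\tfrac12K_ke^{2u_k}\nu\Big)=\frac12\int_D\nabla\log K_k\,d\mu_k .
\]
On $\partial D$, $u_k-c_k\to-2\log|z|+\psi_a$ in $C^1$ and $e^{2u_k}\to0$. The limit of the identity is $-4\pi\nabla\psi_a(0)=2\pi\nabla\log K(0)$, which is the balancing condition.
\end{proof}

\subsection{Construction of bubbling metrics}

Let $\Cl_s$ be the closure of the set of solvable pairs, taken among the pairs in $C^s\times(-1,\infty)^m$ with $K>0$. Nonexistence is $C^s$-stable exactly outside $\Cl_s$. We first attach one round sphere near a cone point.

\begin{pro}\label{insert}
Let $0\le s<1$, let $K\in C^s$, and let $(K,\beta)$ be solvable. Suppose that $\alpha_i>s/(1-s)$. Then $K$ is a $C^s$-limit of functions $\tilde K$ for which $(\tilde K,\beta+2e_i)$ is solvable.
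\end{pro}

\begin{proof}
By Lemma \ref{perturb} we may assume that $K$ is smooth. Let $u$ be a solution and put $\alpha=\alpha_i$. Choose $s'\in(s,1)$ with $\alpha>s'/(1-s')$, and put $p=2/(2-s')$. Then $W^{2,p}$ embeds in the H\"older space of exponent $s'$, and hence in $C^s$.

On $D_{p_i}$ we have $Ke^{2u}=|z|^{2\alpha-2}Ke^{2v}$ with $v$ bounded. This function is in $L^p(D_{p_i})$ because $2\alpha>s'$. Interior estimates give $|\nabla v|\le C/|z|$.

For small $d>0$, define $r>0$ by $4r^2=d^4(Ke^{2u})(d)$. Then $r$ is comparable to $d^{\alpha+1}$. Put
\[
\omega=\log\frac{|z|^2}{|z-d|^2+r^2},\qquad b=\frac{4r^2}{(|z-d|^2+r^2)^2},\qquad U=u+\eta\omega .
\]
We have $-\Delta\omega=b-4\pi\delta_0$. So on $|z|\le\frac12$ the error of $U$ for the data $(K,\beta+2e_i)$ is
\[
E=Ke^{2u}+b-Ke^{2u}e^{2\omega}.
\]
Elsewhere $E\to0$ uniformly as $d\to0$. We claim that $E\to0$ in $L^p$.

On the disc $\Omega=\{|z-d|<d/2\}$, the gradient bound and the choice of $r$ give $Ke^{2u}e^{2\omega}=b\,(1+O(|z-d|/d))$. Therefore
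\[
\|E\|_{L^p(\Omega)}\le\|Ke^{2u}\|_{L^p(\Omega)}+C\frac{r^{1-s'}}{d}\le o(1)+Cd^{(\alpha+1)(1-s')-1}\to0 .
\]
Outside $\Omega$ we have $e^{2\omega}\le81$, and $e^{2\omega}\to1$ pointwise. So $Ke^{2u}(1-e^{2\omega})\to0$ in $L^p(D_{p_i}\setminus\Omega)$ by dominated convergence. Finally,
\[
\|b\|_{L^p(D_{p_i}\setminus\Omega)}\le Cr^2d^{-2-s'}\le Cd^{2\alpha-s'}\to0 .
\]
This proves the claim.

Take a smooth function $\zeta$ with integral $1$, supported away from $P\cup\overline{D_{p_i}}$. Put $K'=K+(\int E)\,\zeta e^{-2u}$. Then $K'\to K$ in $C^\infty$. The error of $U$ for $K'$ is $E-(\int E)\zeta$, which has integral zero and tends to $0$ in $L^p$. Lemma \ref{absorb} gives $\tilde K=K'e^{-2\xi}$ with $\xi\to0$ in $W^{2,p}$.
\end{proof}

Next we realize balanced configurations, starting with a local statement on the unit disc $D$.

\begin{lem}\label{local}
Let $h\in C^\infty(\overline D)$ be positive, and let $\alpha>0$. Suppose that $\alpha$ is not an integer, or that $\alpha=1$ and $\nabla h(0)=0$. Then for small $\varepsilon>0$ there are $h_\varepsilon\in C^\infty(\overline D)$ and $v_\varepsilon\in C^0(\overline D)$ with
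\[
-\Delta v_\varepsilon=h_\varepsilon|z|^{2\alpha-2}e^{2v_\varepsilon}\quad\text{in }D .
\]
As $\varepsilon\to0$, $h_\varepsilon\to h$ in $C^\infty(\overline D)$ and $v_\varepsilon-\log\varepsilon+2\alpha\log|z|\to0$ in $C^\infty_\loc(D\setminus\{0\})$.
\end{lem}

\begin{proof}
Let $X$ and $Y_\kappa$ be the Banach spaces of continuous functions on $\R^2$ with the norms $\sup|\phi|/\log(2+|y|)$ and $\sup|g|(2+|y|)^{-\kappa}$. Put
\[
W=\frac{4\alpha^2|y|^{2\alpha-2}}{(1+|y|^{2\alpha})^2},\qquad Tg(y)=-\frac1{2\pi}\int_{\R^2}\log\frac{|y-y'|}{|y'|}\,(Wg)(y')\,dy' .
\]
Let $0<\kappa<2\alpha$. For $g$ in a bounded subset of $Y_\kappa$, the functions $Tg+\frac1{2\pi}(\int Wg)\log(2+|y|)$ are uniformly bounded and locally equicontinuous. So $T:Y_\kappa\to X$ is compact.

Take $\kappa=\min\{1,\alpha\}$ if $\alpha\ne1$, and $\kappa=\frac32$ if $\alpha=1$. Consider the equation
\begin{equation}\label{fix}
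\phi=T\big((1+g+b\cdot y)e^{2\phi}-1\big),
\end{equation}
where $g\in Y_\kappa$. Here $b\in\R^2$ is an unknown if $\alpha=1$, and $b=0$ otherwise. Near $\phi=0$ in $X$, the argument of $T$ is a $C^1$ map into $Y_{\kappa'}$, for any fixed $\kappa'\in(\kappa,2\alpha)$. The linearization in $(\phi,b)$ at $(\phi,b,g)=0$ is
\[
\mathcal L(\phi,b)=\phi-2T\phi-T(b\cdot y).
\]

We show that $\mathcal L$ is onto. If $\phi=2T\phi$, then $\phi(0)=0$ and $-\Delta\phi=2W\phi$. With $t=\log|y|$, the $j$-th Fourier coefficients of $\phi$ solve
\[
\phi_j''-j^2\phi_j+2\alpha^2\sech^2(\alpha t)\phi_j=0 .
\]
They are bounded as $t\to-\infty$, so they are multiples of $e^{jt}(j-\alpha\tanh\alpha t)$. The mode $j=0$ is excluded by $\phi(0)=0$. The modes $j\ge1$ with $j\neq\alpha$ are excluded by the growth condition. If $\alpha$ is not an integer, $I-2T$ is therefore invertible.

If $\alpha=1$, then $\mathcal L$ has index $2$. An element of its kernel satisfies $-\Delta\phi-2W\phi=Wb\cdot y$. Test this with $b\cdot y/(1+|y|^2)$, which solves the homogeneous equation, cut off at radius $R$. The cutoff terms are $O(R^{-1}\log R)$. We get $\int W(b\cdot y)^2/(1+|y|^2)=0$, so $b=0$. Thus the kernel has dimension at most $2$, and $\mathcal L$ is onto.

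By the implicit function theorem, for small $g$ equation \eqref{fix} has a solution with $\|\phi\|_X+|b|\le C\|g\|_{Y_\kappa}$. Extend $h$ smoothly to $\R^2$, constant near infinity. Define $\lambda$ by $\varepsilon=2\alpha\lambda^\alpha/\sqrt{h(0)}$, and take $g=h(\lambda y)/h(0)-1$. Then $\|g\|_{Y_\kappa}\le C\lambda^\kappa$; for $\alpha=1$ this uses $\nabla h(0)=0$. The functions
\[
v_\varepsilon=\log\frac{\varepsilon}{\lambda^{2\alpha}+|z|^{2\alpha}}+\phi(z/\lambda),\qquad h_\varepsilon=h+h(0)\frac{b\cdot z}{\lambda}
\]
solve the equation. We have $|b|/\lambda=O(\lambda^{1/2})$, and $\phi(z/\lambda)=O(\lambda^\kappa|\log\lambda|)$ on $D$. Elliptic regularity upgrades the convergence of $v_\varepsilon$ to $C^\infty_\loc(D\setminus\{0\})$.
\end{proof}

\begin{pro}\label{glue}
Let $1\le s\le\infty$, and let $K\in C^s$ be positive. If $(K,\beta)$ has a balanced configuration with $J\ne\{1,\dots,m\}$, then $(K,\beta)\in\Cl_s$.
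\end{pro}

\begin{proof}
Fix $i_0\notin J$.

\noindent\textbf{Step 1:} We may assume that $K$ is smooth and that no $\alpha_j$, $j\in J$, is an integer. Indeed, \eqref{res} is preserved by the change
\begin{equation}\label{slide}
\beta_j\mapsto\beta_j+\delta\quad(j\in J),\qquad\beta_{i_0}\mapsto\beta_{i_0}+|J|\delta .
\end{equation}
Make such a change with small $\delta$, and replace $K$ by a nearby smooth function. The vectors $F_a=\nabla(\log K+2\psi_a)(x_a)$ are then small. Multiplying $K$ by $\exp(-\sum_a\eta F_a\cdot z)$ restores the balance. Since $\Cl_s$ is closed, it suffices to treat the new pair.

\noindent\textbf{Step 2:} Let $Q'$ consist of the points $x_a$ and $p_j$, $j\in J$, and let $Q=Q'\cup P$. Let $\gamma$ be given by \eqref{flat} for the configuration, and put $h_q=Ke^{2\psi_q}$.

For $q\in Q'$, apply Lemma \ref{local} to $(h_q,\alpha_q)$. Call the resulting functions $h_{q,\varepsilon}$ and $v_q$, and put $\omega_q=v_q-\log\varepsilon+2\alpha_q\log|z|$.

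Let $\tau$ range over a small fixed interval around $0$, and let $\beta^\tau=\beta+\tau e_{i_0}$. For $q\in Q\setminus Q'$ and small $\varepsilon$, the contraction principle gives a solution of
\[
-\Delta v_q=\varepsilon^2h_q|z|^{2\beta_q^\tau}e^{2v_q}\ \text{ in }D_q,\qquad v_q=0\ \text{ on }\partial D_q .
\]
It is continuous in $\tau$, and it is $O(\varepsilon^2)$ uniformly in $\tau$. Put $\omega_q=v_q+(\beta^\tau_q-\beta_q)\log|z|$. Define
\[
U=\log\varepsilon+\gamma+\sum_{q\in Q}\eta\omega_q,\qquad K_\varepsilon=K\Big(1+\sum_{q\in Q'}\eta\,(h_{q,\varepsilon}/h_q-1)\Big).
\]

\noindent\textbf{Step 3:} The error $E$ of $U$ for $(K_\varepsilon,\beta^\tau)$ vanishes on each disc $|z|\le\frac12$. Outside these discs,
\[
E=-\sum_q\Delta(\eta\omega_q)-K_\varepsilon e^{2U}.
\]
So $E$ is smooth. As $\varepsilon\to0$, we have $E\to\tau E_0$ in $C^\infty$, uniformly in $\tau$. Here $E_0=-\Delta(\eta\log|z|)$ on $D_{p_{i_0}}\setminus\{0\}$, and $E_0=0$ elsewhere. Since $\int E_0=2\pi$, the intermediate value theorem gives $\tau_\varepsilon\to0$ with $\int E=0$. For this choice $E\to0$ in $C^\infty$. By Lemma \ref{absorb}, $(K_\varepsilon e^{-2\xi},\beta^{\tau_\varepsilon})$ is solvable, and this pair tends to $(K,\beta)$ in $C^\infty\times\R^m$.
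\end{proof}

Our last construction keeps $\beta$ fixed. It changes the mass of a bubble from $\alpha_q$ to $\alpha_q+\tau_q$ by making the curvature a power of $|z|$ on a long annulus.

\begin{pro}\label{graft}
Let $K$ be smooth and positive, and let $\rho(\beta)>0$. Let $Q\supset P$ be finite, let $Q'\subset Q$, and let $0<\kappa<1$. Suppose that the numbers $\tau_q$, $q\in Q'$, satisfy
\[
\alpha_q+\tau_q>0,\qquad\alpha_q+(1+\kappa)\tau_q>0,\qquad\sum_{q\in Q'}(\alpha_q+\tau_q)=\rho(\beta).
\]
For large $N$ put
\[
T_q=\frac{N}{\alpha_q+(1+\kappa)\tau_q},\qquad I_q=[-(2-\kappa)T_q,\,-\kappa T_q].
\]
Let $\Theta_q:\R\to[0,1]$ be smooth, equal to $1$ on $I_q$ and to $0$ at distance at least $1$ from $I_q$. Let $\phi_q=-\tau_q\int_{\log|z|}^0\Theta_q$ on $D_q$, and $\phi_q=0$ elsewhere. Let $r=\operatorname{dist}(\cdot,Q)$. Then there are $\xi_N\in C^\infty$ with
\[
\|\xi_N\|_*:=\sup(|\xi_N|+r|\nabla\xi_N|)\to0\qquad(N\to\infty)
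\]
such that $(K_N,\beta)$ is solvable for $K_N=K\exp(2\sum\phi_q+\xi_N)$.
\end{pro}

\begin{proof}
Let $\gamma$ be given by \eqref{flat} with $\sigma_q=\alpha_q+\tau_q$ on $Q'$ and $\sigma_q=0$ otherwise. Put $h_q=Ke^{2\psi_q}$ and $K'=K\exp(2\sum\phi_q)$. With $t=\log|z|$, define
\[
\omega_q=-\log\big(1+e^{-2\sigma_q(t-t_q)}\big),\qquad U=-N+\gamma+\sum_{q\in Q'}\eta\omega_q ,
\]
where $t_q$ is chosen below. Let $E$ be the error of $U$ for $(K',\beta)$.

Fix $q\in Q'$ and drop the index, except on $t_q$. On $|z|\le\frac12$ we have $|z|^2E=b-f$, where
\[
b=4\sigma^2e^{-2\sigma(t-t_q)}e^{2\omega}=\sigma^2\sech^2\big(\sigma(t-t_q)\big),\qquad f=h\,e^{2\phi-2N+2(\alpha-2\sigma)t}e^{2\omega}.
\]
On $I$ the function $\phi$ is affine in $t$, of the form $\tau(t+\kappa T)+O(1)$. Since $\tau=\sigma-\alpha$ and $N=(\sigma+\kappa\tau)T$, we can choose $t_q=-T+O(1)$ so that $f/b=h/h(0)$ on $I$. We get the following estimates.
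\begin{itemize}
\item On $I$, $|b-f|\le Ce^{-\kappa T}$.
\item To the left of $I$, $b$ and $f$ start from $O(e^{-2\sigma(1-\kappa)T})$ at the end point. They decay at the exponential rates $2\sigma$ and $2\alpha$.
\item To the right of $I$, $b=O(e^{-2\sigma(1-\kappa)T})$ and $\log f$ is affine in $t$ up to $O(1)$. Comparing with $t=-\kappa T$ and $t=0$ gives $f=O(e^{-2\sigma(1-\kappa)T}+e^{-2N})$.
\end{itemize}
On $\frac12\le|z|\le1$, $\omega$ is $O(e^{-2\sigma T})$ in $C^2$. Outside the discs $D_q$, $q\in Q'$, we have $E=-Ke^{2\gamma-2N}$.

Each $T_q$ is a fixed multiple of $N$. It follows that there is $c>0$ such that, for a sufficiently small fixed $\nu\in(0,1)$,
\[
|E|\le Ce^{-cN}r^{\nu-2},\qquad K'e^{2U}\le Ce^{cN/2}r^{\nu-2}.
\]
Since $\int K'e^{2U}=4\pi\rho(\beta)-\int E$, the number $\lambda=\int E\big/\int K'e^{2U}$ is $O(e^{-cN})$. The error of $U$ for $(1+\lambda)K'$ is $E-\lambda K'e^{2U}$. It has integral zero and is $O(e^{-cN/2}r^{\nu-2})$. By Green's formula, the function $\xi$ of Lemma \ref{absorb} satisfies
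\[
|\xi|+r^{1-\nu}|\nabla\xi|\le Ce^{-cN/2}.
\]

So $((1+\lambda)K'e^{-2\xi},\beta)$ is solvable. The function $\xi$ is smooth off $Q$, and $|\xi-\xi(q)|+r|\nabla\xi|=O(r^\nu)$ near each $q\in Q$. Making $\xi$ constant near $Q$ by a cutoff, we approximate it in $\|\cdot\|_*$ by smooth functions. For each fixed $N$, Lemma \ref{perturb} then restores solvability by a change that is arbitrarily small in $C^\infty$.
\end{proof}

\subsection{Nonexistence of solutions around prescribed data}

If \eqref{res} holds with $J=\{1,\dots,m\}$, then $\chi(\Sigma)=2n+m+\sum\alpha_j$. Since $m\geq 1$, this happens only when
\begin{equation}\label{exc}
\Sigma=\mathbb S^2,\qquad m=1,\qquad n=0,\qquad\beta_1=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $(K,\beta)\in\Cl_s$, then by Theorem \ref{thmD} some $s$-reduction is resonant or gives a solvable pair with $K$.

For the converse, we first record a consequence of Proposition \ref{insert}. Since $\Cl_s$ is closed, repeated use of that proposition shows:
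\begin{equation}\label{up}
\text{if }(K,\beta')\in\Cl_s\text{ and }\alpha_i'>\tfrac s{1-s}\text{ whenever }\ell_i>0,\text{ then }(K,\beta'+2\ell)\in\Cl_s .
\end{equation}
Now let $\beta'=\beta-2\ell$ be an $s$-reduction.

\noindent\textbf{Case 1:} $(K,\beta')$ is solvable. Increase all the entries of $\beta'$ by $1/k$. Lemma \ref{perturb} gives solvable pairs with these orders that tend to $(K,\beta')$. The strict inequality in \eqref{up} holds for them. Apply \eqref{up} and let $k\to\infty$ to get $(K,\beta)\in\Cl_s$.

\noindent\textbf{Case 2:} $\beta'$ satisfies \eqref{res} for some $(n,J)$. We may assume that $\ell_i=0$ for $i\notin J$, since such an $\ell_i$ can be added to $n$ instead. Then $\rho(\beta')>0$. We may also assume that $J\ne\{1,\dots,m\}$. Otherwise $\beta'$ is as in \eqref{exc}, so $\rho(\beta)=1+\ell_1$, and we use $\beta$ itself with $J=\emptyset$.

After the change \eqref{slide} with small $\delta>0$, the strict inequality in \eqref{up} holds. Since $\Cl_s$ is closed, it remains to show that $(K,\beta')\in\Cl_s$ for the changed $\beta'$ and smooth $K$.

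Choose any distinct points $x_1,\dots,x_n\notin P$, and put $F_a=\nabla(\log K+2\psi_a)(x_a)$. The functions
\[
K\exp\Big(-\sum_a\eta(z/\varepsilon)F_a\cdot z\Big)
\]
make the configuration balanced. They tend to $K$ in $C^s$ as $\varepsilon\to0$, because $s<1$. Proposition \ref{glue} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The first assertion follows from Propositions \ref{C1} and \ref{glue}, except when the balanced configuration is as in \eqref{exc}. In that case $K$ has a critical point $x_1\ne p_1$. Take $n=1$ and $J=\emptyset$. The flat metric is the Euclidean plane with $x_1$ at infinity, so this configuration is balanced, and Proposition \ref{glue} applies to it.

Now let $b=m-\chi(\Sigma)\ge1$. We must show that $(K,\beta)\in\Cl_s$ whenever $\beta$ is resonant. Condition \eqref{res} reads
\[
\sum_{i\notin J}\alpha_i-\sum_{j\in J}\alpha_j=2n+b .
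\]
The right side is positive, so different pairs $(n,J)$ give different hyperplanes. These hyperplanes form a locally finite family. Hence arbitrarily near $\beta$ there are points lying on exactly one of them. Across such a point, $d$ jumps by $\pm\binom{n+b-1}{n}\neq0$. So $\beta$ is a limit of nonresonant vectors with $d\ne0$. Theorem \ref{degree}, applied to smooth approximations of $K$, gives $(K,\beta)\in\Cl_s$.
\end{proof}

In the uniform topology the divisor does not need to move.

\begin{cor}
Let $\rho(\beta)>0$, and let $\mathcal S_\beta$ be the set of positive continuous $K$ for which $(K,\beta)$ is solvable. If some $0$-reduction of $\beta$ is resonant, then $\mathcal S_\beta$ is dense in the space of positive continuous functions. Otherwise its closure in that space is the union of the sets $\mathcal S_{\beta'}$ over all $0$-reductions $\beta'$.
\end{cor}

\begin{proof}
By Proposition \ref{insert}, the closure of $\mathcal S_\beta$ contains each $\mathcal S_{\beta'}$. If no $0$-reduction is resonant, Theorem \ref{thmD} gives the opposite inclusion. If some $\beta'$ is resonant, we may take $\rho(\beta')>0$, as in Case 2 above. Then $\mathcal S_{\beta'}$ is dense by Proposition \ref{graft} with all $\tau_q=0$.
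\end{proof}

\subsection{The optimal range of divisors}

\begin{pro}\label{separate}
Let $\beta$ be nonresonant, with $\rho(\beta)>1$ and $\beta_i>1$ for some $i$. Suppose that $(K,\beta)$ is unsolvable for some smooth positive $K$. Then there is a smooth positive $\tilde K$ such that $(\tilde K,\beta-2e_i)$ is solvable and $(\tilde K,\beta)$ is not.
\end{pro}

\begin{proof}
Put $\rho=\rho(\beta)$ and $\beta'=\beta-2e_i$. Then $\rho(\beta')=\rho-1>0$. The numbers $\alpha_q$ below refer to $\beta$. By nonresonance, $\alpha_i\ne\rho$.

\noindent\textbf{Step 1:} We apply Proposition \ref{graft} to $(K,\beta')$, with $Q=Q'\cup P$ and the following choices.

\noindent\textbf{Case 1:} $\alpha_i>\rho$. Take $Q'=\{p_i\}$ and $\tau_{p_i}=\rho+1-\alpha_i$, so that $\alpha_i-2+\tau_{p_i}=\rho(\beta')$. Take $\kappa$ so small that $\rho(\beta')+\kappa\tau_{p_i}>0$.

\noindent\textbf{Case 2:} $\alpha_i<\rho$. Let $g$ be the least positive value of $\rho-n-\sum_{j\in J}\alpha_j$ over all $n\in\N_0$ and all $J\ni i$. Then $g\le1$. Fix $(n,J)$ attaining it. Choose $\delta>0$ smaller than the distance from $\rho$ to the set of all values of the right side of \eqref{res}. In particular $\delta<g$.

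Let $Q'$ consist of the points $p_j$, $j\in J$, and of $n+1$ further points $x_0,\dots,x_n\notin P$. Put
\[
\tau_{p_i}=\tau:=g-\delta,\qquad\tau_{x_0}=\delta,\qquad\tau_q=0\text{ for the other points}.
\]
The masses in Proposition \ref{graft} add up to $(n+1)+(\sum_J\alpha_j-2)+g=\rho(\beta')$, as required. Choose $\kappa<1$ so close to $1$ that
\begin{equation}\label{kappa}
\frac{\kappa(\alpha_i+2\tau)}{\alpha_i-2+(1+\kappa)\tau}>\frac{(2-\kappa)(1+2\delta)}{1+(1+\kappa)\delta}.
\end{equation}
This is possible because the inequality holds at $\kappa=1$.

In both cases we obtain smooth functions $K_N$ with $(K_N,\beta')$ solvable. Suppose, for a contradiction, that $(K_N,\beta)$ has a solution $u_k$ along a sequence $N=N_k\to\infty$.

\noindent\textbf{Step 2:} We compute the limit masses of $u_k$. Since $K_N\to K$ locally uniformly off $Q$, Section \ref{sec:est} applies. Shrinking the coordinate discs there shifts $t$ and $c_k$ by bounded amounts, which does not affect what follows.

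Put $\tau_q=0$ and $\Theta_q=0$ for $q\notin Q'$. On $D_q$ we have
\[
\partial_t\log K_N=2\tau_q\Theta_q+O(|z|)+o(1).
\]
So \eqref{poh2} shows that either $\sigma_q=0$, or
\begin{equation}\label{shift}
\sigma_q=\alpha_q+\vartheta_q\tau_q,\qquad\vartheta_q=\lim_{k\to\infty}\frac1{4\pi\sigma_q}\int_{D_q}\Theta_q\,d\mu_k\in[0,1].
\end{equation}

In Case 1, \eqref{shift} at $p_i$ would give $\sigma_{p_i}\ge\min\{\alpha_i,\rho+1\}>\rho$, which is impossible. So in both cases every nonzero $\sigma_q$ is at least $\alpha_q$. If (N) holds, then \eqref{pos} forces all $\sigma_q$ to vanish. Then $(K,\beta)$ is solvable, contrary to our assumption. Hence (C) holds, and $\sum\sigma_q=\rho$. In Case 1 this makes $\beta$ resonant, which is a contradiction.

In Case 2 we obtain
\[
\rho-n_1-\sum_{j\in J_1}\alpha_j=\sum_{\sigma_q>0}\vartheta_q\tau_q\in[0,g],
\]
where $n_1\in\N_0$ and $J_1=\{j:\sigma_{p_j}>0\}$. By the choice of $\delta$, this number exceeds $\delta$. So $i\in J_1$, and the number equals $g$ by the minimality of $g$. Therefore
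\[
\sigma_{p_i}=\alpha_i+\tau,\qquad\sigma_{x_0}=1+\delta,\qquad\vartheta_{p_i}=\vartheta_{x_0}=1 .
\]
We show that the two points require incompatible sizes of $c_k$.

\noindent\textbf{Step 3:} Consider $q=p_i$, and put $t^*=-\kappa T_{p_i}+1$. Since $\vartheta_{p_i}=1$, all but $o(1)$ of the mass in $D_q$ lies in $t\le t^*$. So $a_k=-(\alpha_i+2\tau)+o(1)$ on $[t^*,0]$. On this interval $K_N$ is bounded below. Jensen's inequality on $[t^*,t^*+1]$ and the bound on $a_k$ give $\bar w_k(t^*)\le C$. By Lemma \ref{green}(1),
\begin{equation}\label{upper}
c_k\le-(\alpha_i+2\tau+o(1))\,\kappa T_{p_i},\qquad T_{p_i}=\frac N{\alpha_i-2+(1+\kappa)\tau}.
\end{equation}

\noindent\textbf{Step 4:} Consider $q=x_0$, and put $M_k(t)=\mu_k(\{|z|<e^t\})/4\pi$. Then $a_k=1-2M_k$. Since $\vartheta_{x_0}=1$, \eqref{poh1} gives $\Pi_k=1+4\delta M_k+o(1)$ uniformly in $t\le0$. Hence
\begin{equation}\label{two}
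a_k^2-\Pi_k=4M_k(M_k-1-\delta)+o(1).
\end{equation}
Choose $t_k$ with $M_k(t_k)=(1+\delta)/2$. For large $k$ it lies within distance $1$ of $I_{x_0}$. Apply Theorem \ref{BMLS} to
\[
w_k(\cdot+t_k,\cdot)+\phi_{x_0}(t_k),\qquad V_k=K_N(\cdot+t_k,\cdot)\,e^{-2\phi_{x_0}(t_k)} .
\]
The functions $\log V_k$ are uniformly Lipschitz on the cylinder and bounded at $t=0$. So $V_k$ converges locally uniformly to a positive function, along a subsequence.

Suppose that alternative (2) holds. For large $L$, the limits of $M_k(t_k-L)$ and $M_k(t_k+L)$ do not depend on $L$, and they differ by an integer. By Lemma \ref{green}(3) and \eqref{two}, both limits lie in $\{0,1+\delta\}$. By the choice of $t_k$, they are $0$ and $1+\delta$. This is impossible, since $0<\delta<1$.

So alternative (1) holds. Since $\phi_{x_0}\le0$, it gives $\bar w_k(t_k)\ge-C$. We also have $a_k\ge-(1+2\delta)-o(1)$ on $[t_k,0]$. Therefore
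\[
c_k\ge-(1+2\delta+o(1))(2-\kappa)T_{x_0},\qquad T_{x_0}=\frac N{1+(1+\kappa)\delta}.
\]
Together with \eqref{upper}, this contradicts \eqref{kappa}. Hence $\tilde K=K_N$ has the required properties for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Condition ($\mathcal O_2^s$) says that $\beta$ is its only $s$-reduction. Under ($\mathcal O_1$), every other $s$-reduction has $\rho<0$, so it is neither resonant nor part of a solvable pair. Sufficiency therefore follows from Theorem \ref{thmA}.

Conversely, suppose that nonexistence is $C^s$-stable at every unsolvable $(K,\beta)$. There is such a pair, so by stability there is one with $K$ smooth. By Theorem \ref{thmA}, $\beta$ is not resonant. If both ($\mathcal O_1$) and ($\mathcal O_2^s$) fail, then $\rho(\beta)>1$ and some $\beta-2e_i$ is an $s$-reduction. Let $\tilde K$ be given by Proposition \ref{separate}. The pair $(\tilde K,\beta)$ is unsolvable, and by Theorem \ref{thmA} nonexistence is not $C^s$-stable there. This is a contradiction.
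\end{proof}

We end with constant curvature on $\mathbb S^2$. Let $d_1(\beta)$ be the $\ell^1$-distance from $\beta$ to the set of integer vectors with odd sum. If $(1,\beta)$ is solvable, then $d_1(\beta)\ge1$ by \cite[Theorem A]{MP}. If moreover $m\ge3$ and no $\beta_i$ is an integer, then $d_1(\beta)>1$ by \cite[Theorem 5]{Dey}.

\begin{cor}\label{sph}
Let $\Sigma=\mathbb S^2$ and $\rho(\beta)>0$.
\begin{enumerate}
\item If $d_1(\beta)<1$, then nonexistence is $C^0$-stable at $(1,\beta)$.
\item Suppose that $d_1(\beta)=1$, that $m\ge3$, and that no $\beta_i$ is an integer. For $0\le s<1$, nonexistence is $C^s$-stable at $(1,\beta)$ if and only if no $s$-reduction of $\beta$ is resonant.
\end{enumerate}
\end{cor}

\begin{proof}
Reductions preserve $d_1$ and the non-integrality of the entries. So in both cases no pair $(1,\beta')$ is solvable. If $\beta'$ is resonant, then some signed sum $\sum\pm\beta_i'$ is an even integer, which implies $d_1(\beta')\ge1$. Now apply Theorem \ref{thmA}.
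\end{proof}

\noindent\textbf{Example.} The following vectors come from \cite{CLW}. For an integer $k\ge1$ and $0<a<\frac1{100}$, let
\[
\beta=\Big(\frac{2a-3}{10},\ 2k+\frac{a-1}{10},\ \frac{a-1}{10},\ 2k+\frac1{10}\Big).
\]
Then $d_1(\beta)=1$ and $\rho(\beta)=1+2k+\frac{a-1}5$. The number $\rho(\beta)-\sum_{j\in J}\alpha_j$ is an integer only for $J=\{2,3\}$ and $J=\{1,4\}$, and in both cases it equals $-1$. So $\beta$ is not resonant.

Any reduction $\beta-2\ell$ has $\ell_1=\ell_3=0$. For it, the two integers become $-1\pm(\ell_2-\ell_4)$. Thus it is resonant exactly when $\ell_2\ne\ell_4$. Since $\beta_4>\beta_2$, a resonant $s$-reduction exists if and only if $\beta-2e_4$ is an $s$-reduction, that is, $\beta_4\ge1/(1-s)$. By Corollary \ref{sph} and Theorem \ref{thmB}, for any positions of the four points,
\[
\text{nonexistence is $C^s$-stable at }(1,\beta)\quad\Longleftrightarrow\quad s>1-\frac{10}{20k+1}.
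\]
For $k=1$ the critical exponent is $11/21$.

\end{document}
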